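# Semiflexible Polymer in a Wide Strip: Density Profile and Force in the Adsorbed Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-avoiding walk with a bending weight is confined to a strip of width $m$ on the square lattice. We derive rigorous large-width laws that hold for every stiffness whenever at least one wall adsorbs the walk. Equal walls attract at all large widths, with a force proportional to $e^{-m/\xi}$, where $\xi$ is a bulk correlation length. The density profile is then convex outside two boundary layers of bounded thickness, and has a central plateau whose width grows like $\ln m$. For unequal walls the force is of order $m^{-1/2}e^{-2m/\xi}$, and its amplitude changes sign exactly once as the weaker wall becomes more attractive. In this region of the two-dimensional model, this establishes the conjectured limiting zero-force curve and its asymptotes.

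## I. Introduction

Self-avoiding walks on a lattice are the standard model of a long polymer in a good solvent [1]. When each monomer has activity $z$, the partition function has a critical activity $z_0$. Suppose that an impenetrable wall gives a weight $\omega$ to each monomer lying on it. The critical activity $z_\infty(\omega)$ then equals $z_0$ up to an adsorption threshold $\omega_0$, and is smaller for $\omega>\omega_0$ [2].

Between two walls with weights $\omega$ and $\omega'$, the loss of entropy pushes the walls apart, while portions of the polymer that join them pull them together. The balance is known exactly for ideal chains [3] and directed walks [4]. For self-avoiding walks it has been studied by transfer matrices in narrow strips [5,6], and by enumeration and simulation in slabs [7,8].

The strongest rigorous results that we know are due to Janse van Rensburg, Orlandini and Whittington [9]. They proved that the free energy exists, that the force is repulsive in part of the $(\omega,\omega')$ plane, and that in part of this plane the free energy tends to its single-wall value at large width. Two conjectures came out of these studies (see the summary in [10]). The first is that the limiting free energy is always that of the more attractive wall. The second is that the curve of zero force has a limit, with asymptotes $\omega=1$ and $\omega'=1$, which passes through $(\omega_0,\omega_0)$.

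Stiffness is introduced through a weight $\omega_b$ for each bend. Stilck [11] computed the density profile and the force for this model, with equal walls and widths $m\le9$. He found profiles that are neither convex nor concave, and a window of widths in which the force is attractive. Beaton, Li, Liu and Wong [10] later solved a directed version.

Here we treat the full self-avoiding model, for every $\omega_b>0$ and throughout the region $\max(\omega,\omega')>\omega_0$. We obtain the large-width asymptotics of the density for equal walls (Theorem 1), and of the force for equal and unequal walls (Theorems 2 and 3). In this region the results prove the first conjecture, as well as the existence and the asymptotes of the limiting curve in the second.

The method builds on Kesten's irreducible bridges and pattern arguments [12]. For flexible walks in the bulk, the exponential bound of Lemma 1 is essentially the mass gap of Chayes and Chayes [13]. We give a proof that also covers stiffness and adsorption. Renewal descriptions of pinned connections were developed for percolation and Potts models in [14], and two mutually avoiding connections were reduced to a random walk problem in [15].

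Section II defines the model and solves it for wide strips. Section III gives the density profile, the force and our conclusions.

## II. The model and its solution for wide strips

We draw the strip $0\le x\le m$ horizontally, so that $x$ is the height and $y$ increases to the right. Walks start and end at midpoints of edges, and are counted up to translations that preserve the geometry. A walk $\gamma$ with $|\gamma|$ monomers, of which $N_x$ are at height $x$ and $N_b$ are at bends, has weight

$$w(\gamma)=z^{|\gamma|}\,\omega^{N_0}\,\omega'^{\,N_m}\,\omega_b^{N_b}.\tag{1}$$

With this convention, weights multiply when walks are joined. We take $\omega_b>0$ and $0<\omega'\le\omega$. In the half-plane $x\ge0$ the factor containing $\omega'$ is absent, and in the plane both wall factors are absent. Let $\chi(z)$ be the total weight of walks in the plane with a given initial direction, and let $z_0$ be its radius of convergence. Positive constants $c,C$ may depend on $\omega,\omega',\omega_b$ and may change from line to line.

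A walk in the strip is *spanning* if it starts on an edge of the bottom wall, ends on a wall edge further to the right, and otherwise stays strictly between the vertical lines through its ends. Such a walk visits the sites of each wall from left to right. Indeed, once it reaches a wall site, the part already drawn separates the sites further left on that wall from the endpoint.

The weights of spanning walks of given horizontal extent are entries of powers of the irreducible transfer matrix of [11]. The coexistence activity $z_c(m)$, at which its largest eigenvalue is 1, is therefore the radius of convergence of their generating function. Following [11], we write $\rho_m(x)$ for the fraction of monomers at height $x$ at coexistence, and define the force per monomer by

$$f(m+\tfrac12)=2\,\frac{z_c(m+1)-z_c(m)}{z_c(m+1)+z_c(m)}.\tag{2}$$

Positive values mean attraction.

**Runs and ascents.** We need two auxiliary families of walks.

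- A *run* is a walk in the half-plane that starts and ends on wall edges, moving to the right, and visits wall sites in increasing order of $y$. Its *levels* are the vertical lines through the midpoints of wall edges. Splitting it at the wall edges it uses gives its *links*. A link is either *flat* (a single monomer) or an *arch* (two wall monomers joined through $x\ge1$).
- An *ascent* is a walk in the plane that starts upward and stops when it first gets $L$ units higher. Its levels are the horizontal lines at half-integer heights. Its links are the portions between first visits to successive levels. An ascent that does not return to its starting level is a *bridge*.

In both families we number the levels from the start, and call the number $L$ of the final level the *advance*. Consecutive links form a walk of the same family.

A level is a *cut* if the walk crosses it only once. For runs we also require this crossing to be along the wall. A nonempty walk is *cut-free* if none of the levels $1,\dots,L-1$ is a cut. It is *irreducible* if, in addition, it meets levels $0$ and $L$ only at its ends.

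Any other nonempty walk splits uniquely at its cuts into an initial part, a sequence of irreducible parts and a final part. The initial part is cut-free and meets its last level only at its end. The final part is cut-free and meets its first level only at its start. Every such sequence of parts is self-avoiding. If $Z_L$ is the total weight of walks with advance $L$, then

$$\sum_L Z_Ls^L=1+E_0(s)+\frac{E_-(s)E_+(s)}{1-J(s)},\tag{3}$$

where $E_0$, $E_-$, $E_+$ and $J$ count cut-free, initial, final and irreducible walks.

Let $z_\infty=z_\infty(\omega)$ be the radius of convergence in $z$ of the total weight of runs. This is the usual half-plane critical activity, by the argument of [2]. There, a walk of $n$ monomers is unfolded by $O(\sqrt n)$ reflections in vertical lines, through a map that is at most $e^{O(\sqrt n)}$ to one. Two unfolded walks ending at the same height are then joined into a run. Each reflection changes at most one bend, so stiffness only costs another factor $e^{O(\sqrt n)}$. The same unfolding identifies $-\ln z_c(m)$ with the free energy per monomer in the strip.

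The adsorption threshold is $\omega_0=\inf\{\omega:z_\infty(\omega)<z_0\}$. We have $\omega_0\ge1$, and flat runs give $z_\infty\le1/\omega$.

Let $z<z_0$ and choose $t>0$ with $ze^t<z_0$. A link has at most two wall monomers, so the sum of $w(\lambda)e^{t|\lambda|}$ over links $\lambda$ is finite. Hence, in both families,

$$\sum_{\text{advance }L}w(\gamma)e^{t|\gamma|}\le C^L .\tag{4}$$

**Lemma 1.** *Let $z<z_0$. Define $M$ by $e^{-M}=\limsup Z_L^{1/L}$ and put $\hat w=we^{ML}$. For runs, assume that $M\le0$. Then $\sum\hat w(\gamma)e^{t'|\gamma|}$, taken over cut-free walks, is finite for some $t'>0$. Moreover, $\hat w$ is a probability distribution on irreducible walks.*

*Proof.* For each $\varepsilon>0$ we have

$$e^{ML}Z_L\le C_\varepsilon e^{\varepsilon L}.\tag{5}$$

Call a link long if it has more than $r$ monomers, and let $U$ be the number of monomers in long links. Let $\eta_r$ be the sum of $\hat w(\lambda)e^{t|\lambda|}$ over long links. It tends to zero as $r\to\infty$, because links of ascents have advance 1 and $M\le0$ for runs.

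Specify the starting levels of the long links, the links themselves and the stretches between them, and ignore their mutual avoidance. This gives

$$\sum_{\text{advance }L}\hat w\,e^{tU}\le C_\varepsilon e^{\varepsilon L}(1+C_\varepsilon\eta_r)^L .$$

Take $\varepsilon=t/96$ and fix $r$ with $C_\varepsilon\eta_r\le\varepsilon$. The walks with $U\ge L/24$ then have total $\hat w$ at most $C_\varepsilon e^{-tL/48}$.

Now let $\gamma$ be cut-free with $U<L/24$. Consider the grid of levels that are multiples of $6r$ and lie in $[6r,L-6r]$. Call a grid level *clear* if no long link comes within distance $r$ of it. A long link $\lambda$ spoils at most $2|\lambda|/r$ grid levels, so at least $L/(12r)-2$ are clear.

Let $j$ be clear, and consider all the links from the first one that meets $j$ to the last. They start within distance $r$ of $j$. They are therefore short and lie within distance $2r$ of $j$. We turn $j$ into a cut as follows.

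- In a run, replace these links by flat links with the same total advance. No other link uses the required wall sites.
- In an ascent, delete the portion between the first and last crossings of $j$, and translate the remainder horizontally to close the gap.

Apply this operation to any set $Q$ of clear levels. The result $\gamma'$ has the same family and advance, and its cuts on the grid are exactly $Q$. Thus $\gamma'$ determines $Q$, and $\gamma$ is recovered by undoing a change of bounded size at each level of $Q$. The preimages of $\gamma'$ therefore have total weight at most $C_r^{|Q|}\hat w(\gamma')$.

Summing $\hat w(\gamma)C_r^{-|Q|}$ over pairs $(\gamma,Q)$ shows that the walks $\gamma$ under consideration have total $\hat w$ at most

$$(1+1/C_r)^{\,2-L/(12r)}\,e^{ML}Z_L .$$

By (5), used with a smaller $\varepsilon$, this is exponentially small. So cut-free walks of advance $L$ have total $\hat w$ at most $Ce^{-cL}$. Hölder's inequality with (4) gives the exponential moment.

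The series $E_0,E_\pm,J$ thus converge beyond $s=e^M$. Since (3) has radius of convergence $e^M$, we must have $J(e^M)=1$. ∎

From now on $\omega>\omega_0$, and $z=z_\infty<z_0$ unless another activity is indicated.

For runs, the exponent in Lemma 1 is then zero. If it were positive, Hölder's inequality and (4) would make the series of runs converge beyond $z_\infty$. If it were negative, the lemma would give $J(1)>1$. This would persist at a slightly smaller activity, so the series would diverge before $z_\infty$.

Write $I(z)$ for the total weight of irreducible runs. We have shown that

$$I(z_\infty)=1,\qquad \bar n:=z_\infty I'(z_\infty)\in(0,\infty),\tag{6}$$

and that the series of cut-free runs converges beyond $z_\infty$. With a smaller wall weight $\omega'<\omega$, the irreducible runs have total weight less than 1. In that case the series of *all* runs converges beyond $z_\infty$.

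We reserve $M$ and $\hat w$ for ascents, and put $\xi=1/M$. An ascent has at least $L$ monomers, so $e^{-M}\le z_\infty/z_0<1$. Let $\mu$ and $\ell$ be the mean height and the mean number of monomers of an irreducible bridge under $\hat w$.

We use Kendall's theorem [16]: an aperiodic renewal sequence with a positive limit converges exponentially fast if and only if its step distribution has an exponential moment. The total weight $B_n$ of bridges of height $n$ therefore satisfies

$$u_n:=e^{Mn}B_n=1/\mu+O(e^{-cn}).\tag{7}$$

Thus $\xi$ is the point-to-line correlation length in the bulk at activity $z_\infty$.

**Pieces in the strip.** Splitting a spanning walk at its wall edges gives flat links, arches on either wall, and *crossings*. A crossing consists of two wall monomers joined by a bridge of height $m-1$. A *finger* is an upward crossing followed by a possibly empty run along the top wall and a downward crossing.

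Put $\alpha=0.9M$. By Lemma 1, irreducible bridges satisfy $\sum we^{\varepsilon|\gamma|+\alpha L}\le1$ for small $\varepsilon>0$. Hence $B_n\le e^{-\alpha n}$ at activity $z_\infty e^\varepsilon$. An arch of height at least $h$ contains two bridges of height $h-1$, joined by a walk that avoids the wall. For small $\varepsilon$ we obtain

$$\sum_F w(F)e^{\varepsilon|F|}=\begin{cases}O(e^{-\alpha m})&\text{over crossings},\\ O(e^{-2\alpha h})&\text{over arches of height}\ge h,\\ O(e^{-2\alpha m})&\text{over fingers, if }\omega'<\omega.\end{cases}\tag{8}$$

Decreasing $\varepsilon$ allows an extra factor $|F|$ in these sums.

Call a wall *active* if its weight is $\omega$. A *piece* is a spanning walk that ends on an active wall and has no intermediate cut. Here a cut is a vertical level crossed only once, along an active wall. For equal walls a piece consists of runs separated by crossings. For unequal walls it consists of bottom runs separated by fingers.

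Let $I_m(z)$ be the total weight of pieces. Spanning walks ending on an active wall have generating function $I_m/(1-I_m)$, so the coexistence condition is

$$I_m(z_c(m))=1.\tag{9}$$

To compare $I_m$ with $I$, let each of $F_1,\dots,F_k$ be a crossing, an arch or a finger. A *composite* is a self-avoiding walk

$$R_0F_1R_1\cdots F_kR_k,$$

where the $R_i$ are possibly empty runs along active walls. We require that it meet its first and last levels only at its ends, and that it have no intermediate cut at a wall edge of any $R_i$. Each run is weighted as in its own half-plane and is allowed to pass through the opposite wall.

We also define a finite measure $\nu$ on left-infinite runs ending at a given edge. It gives weight $w$ to the final part, and precedes this part by independent irreducible runs with law $w$. Right-infinite runs and runs on the top wall are defined by reflection. Put

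$$\Phi(F)=(\nu\otimes\nu)\{R_-FR_+\text{ is self-avoiding}\}.$$

**Lemma 2.** *(a) The composites $R_0FR_1$ with given $F$ have total weight $w(F)\Phi(F)$.*

*(b) For each small $\varepsilon>0$ there are $\varepsilon'>0$ and $C$ with the following property. At activity $z_\infty e^{\varepsilon'}$, the composites with given $F_1,\dots,F_k$ have total weight at most $C^{k+1}\prod_j w(F_j)e^{\varepsilon|F_j|}$, where $w$ is evaluated at $z_\infty$.*

*Proof.* (a) Let $R$ be a possibly empty finite run that meets its first level only at its start. By (6), the infinite runs that end with $R$ and have a cut at its start have $\nu$-measure $w(R)$.

A self-avoiding walk $R_-FR_+$ has a last cut at or before the start of $F$, and a first cut at or after its end. The portion between these cuts is a composite. Conversely, every extension of a composite beyond its end levels is self-avoiding. Summing over the possible composites proves (a).

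(b) Split each $R_i$ at its own intermediate cuts. Let $n$ be the total number of irreducible middle parts. Let $D$ be the total number of monomers in the $F_j$, the initial and final parts, and the cut-free runs. We claim that $n\le2D$.

An intermediate cut of $R_i$ is not a cut of the composite, so the composite crosses that level again. Successive crossings of a level alternate in direction. The crossing by $R_i$ is therefore immediately preceded or followed, among crossings of this level, by a leftward one.

This leftward crossing does not belong to $R_i$. Nor does it belong to a middle part of another run, since the first and last crossings of any level by a middle part are rightward. It is thus one of at most $D$ leftward steps, and each such step is used at most twice. This proves the claim.

Take $\eta=\varepsilon/4$, and choose $\varepsilon'\le\varepsilon/2$ with $e^{-\eta}I(z_\infty e^{\varepsilon'})<1$. Multiply each weight by $e^{\eta(2D-n)}\ge1$ and drop all constraints between the parts. The middle parts give convergent geometric series. All other parts have activity at most $z_\infty e^\varepsilon$. Each run therefore contributes a bounded factor. ∎

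Define

$$X_m=\sum_{\text{crossings}}w\Phi,\qquad G_m(\omega')=\sum_{\text{fingers}}w\Phi ,$$

where the crossings go upward, and call an arch *tall* if its height is at least $m$.

For equal walls, a piece without crossings is an irreducible run without tall arches. A piece with one crossing is a composite whose runs have no tall arch. We bound the excluded configurations by treating one tall arch as an additional $F_j$. We bound pieces with several crossings by taking all their crossings as the $F_j$. Lemma 2 and (8) give

$$I_m(z_\infty)-1=X_m+O(e^{-2\alpha m}).$$

For unequal walls, the same argument shows that pieces containing fingers contribute $G_m(\omega')+O(e^{-4\alpha m})$. By inclusion and exclusion, the irreducible runs that are lost contribute $\sum_{\text{tall arches}}w\Phi+O(e^{-4\alpha m})$. An arch of height exactly $h$ is a finger in the strip of width $h$ with $\omega'=1$, since its visits to the top row are ordered. The sum over tall arches is therefore $\sum_{h\ge m}G_h(1)$.

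Lemma 2(b) also bounds $I_m-I$ on a fixed complex disc of radius greater than $z_\infty$. The bound is $O(e^{-\alpha m})$ for equal walls and $O(e^{-2\alpha m})$ otherwise. By Cauchy's estimate, it holds for the derivative near $z_\infty$ as well. Solving (9) with the help of (6), we find

$$\frac{z_c(m)}{z_\infty}=1-\frac{X_m}{\bar n}+O(e^{-2\alpha m})\qquad(\omega'=\omega),\tag{10}$$

$$\frac{z_c(m)}{z_\infty}=1-\frac1{\bar n}\Big[G_m(\omega')-\sum_{h\ge m}G_h(1)\Big]+O(e^{-4\alpha m})\qquad(\omega'<\omega).\tag{11}$$

It remains to evaluate $X_m$ and $G_m$.

**One bridge attached to a wall.** Let $Y$ be an infinite bridge made of independent irreducible parts, with law $P$. Let $Y_h$ be its portion up to the first cut at or above level $h$. Let $R$ be a left-infinite run, followed by one wall monomer from which $Y$ rises. Define

$$K=(\nu\otimes P)\{R\cap Y=\emptyset\},\qquad \Omega=(z_\infty\omega\omega_b)^2 .$$

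The exponential moments in Lemma 1 have two consequences that we use repeatedly.

**(A)** For a suitable $C_0\ge1$, the portion $Y_h$ has more than $C_0h$ monomers with probability $O(e^{-ch})$. The same bound holds for the total $\hat w$ of bridges of height $h$ with more than $C_0h$ monomers. In both cases there are at most $h$ irreducible parts.

**(B)** Outside a set of $\nu$-measure $O(pe^{-ch})$, each of the last $p$ parts of $R$ has fewer than $h$ monomers. Then $R$ extends less than $h$ to the right of its end. It also has height less than $h$ wherever it is within horizontal distance $p$ of its end.

Taking $p=\lceil 2C_0h\rceil$ shows that $R$ meets $Y$ at height $h$ on a set of measure $O(e^{-ch})$. Summing over heights, we get

$$(\nu\otimes P)\{R\cap Y_h=\emptyset\}=K+O(e^{-ch}).$$

The same estimate applies to a left-infinite sequence of independent irreducible runs that ends at distance $p$ to the left of $Y$. Such a sequence can meet $Y_h$ only if $Y_h$ has at least $p$ monomers. Letting first $p$ and then $h$ tend to infinity gives

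$$\Pr\{\text{this sequence meets }Y\}\longrightarrow0\qquad(p\to\infty).\tag{12}$$

The runs that end with $p$ flat links have positive $\nu$-measure, and flat links cannot meet $Y$. Hence $K>0$.

**Lemma 3.** *Summing over bridges $\beta$ of height $n$,*

$$\sum_\beta\hat w(\beta)\,\nu\{R\cap\beta=\emptyset\}=K/\mu+O(e^{-cn}).\tag{13}$$

*For equal walls,*

$$X_m=\Omega\,e^{-M(m-1)}\big[K^2/\mu+O(e^{-cm})\big],\tag{14}$$

*and, uniformly for $m/4\le x\le3m/4$,*

$$\sum_{\text{crossings}}wN_x\Phi=\Omega\,e^{-M(m-1)}\big[K^2\ell/\mu^2+O(e^{-cm})\big].\tag{15}$$

*Proof.* For (14), put $n=m-1$ and $h=\lfloor n/10\rfloor$. The two wall monomers of the crossing give the factor $\Omega$. Split its bridge at the first cut at or above level $h$, and at the last cut at or below level $n-h$. Apart from total $\hat w$ of order $e^{-cn}$, both end portions have height at most $2h$.

Apply (A), and (B) with $p=\lceil2C_0n\rceil$. Up to another error $O(e^{-cn})$, the two infinite runs avoid each other, and each can meet only the end portion next to its own wall. Read from their walls, the end portions are independent copies of $Y_h$, so each contributes $K+O(e^{-cn})$. By (7), the middle portion contributes $1/\mu+O(e^{-cn})$. This proves (14). Using only one end gives (13).

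For (15), height $x$ lies at a distance of order $m$ from both end portions. Mark the irreducible part that contains a counted monomer, and sum over the height of this monomer within the part. This gives the factor $\ell$. The bridges below and above the marked part each give $1/\mu$ by (7). The factor $N_x$ is at most the number of monomers, so by the Cauchy–Schwarz inequality the discarded terms remain exponentially small. ∎

**Two bridges attached to the same wall.** A *cap* $\kappa$ is a walk that starts upward and ends downward on the same horizontal level, with its end at a distance $d(\kappa)\ge1$ to the right of its start. Hang bridges $\beta_1,\beta_2$ of height $n$ from its ends, and complete them with two monomers on the bottom wall to form a walk $F$. Put

$$W_n(\kappa)=\sum_{\beta_1,\beta_2}\hat w(\beta_1)\hat w(\beta_2)\Phi(F).$$

Only terms in which $F$ is self-avoiding and $\kappa$ stays above the bottom wall are included. This quantity depends on the shape of $\kappa$, but not on its weight.

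**Lemma 4.** *There is a function $V(\kappa)\ge0$ such that*

$$W_n(\kappa)\le C|\kappa|n^{-1/2},\qquad n^{1/2}W_n(\kappa)\to(K/\mu)^2V(\kappa).$$

*It is positive when $\kappa$ is a sufficiently long horizontal segment.*

*Proof.* Hang two independent copies of $Y$, called legs, from points at distance $d$. Let $0=H_0<H_1<\cdots$ be the depths of their common cuts. These cuts divide the pair into independent, identically distributed blocks.

The common cuts have renewal sequence $u_n^2$, so $H_1$ has an exponential moment by (7) and Kendall's theorem. Each leg has at most $H_1$ parts in the first block. Hence the number $\Lambda$ of monomers in a block also has an exponential moment.

The signed gap $D_k$ between the legs at depth $H_k$ is a symmetric, nondegenerate random walk whose steps are bounded by $\Lambda$. Let $\tau$ be the first block in which the legs meet. By planarity, $D_k\ge1$ for $k<\tau$. In particular, $\tau$ is almost surely finite.

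Starting from $i\ge1$, the gap is nonpositive after $i^2$ steps with probability bounded below. The expected number of visits to $i$ before $\tau$ is thus at most $Ci^2$, for any initial gap. A meeting in block $k$ requires both $D_{k-1}$ and $|D_k|$ to be at most the number of monomers in that block. Therefore

$$\sup_d\mathbb E_d\,e^{c|D_\tau|}\le\sum_{i\ge1}Ci^2\,\mathbb E[e^{c\Lambda};\Lambda\ge i]<\infty .$$

For small $s>0$, choose $\theta>0$ with $\mathbb E\,e^{-\theta(D_1-D_0)-sH_1}=1$. Expansion to second order gives $\theta\sim c_1\sqrt s$ with $c_1>0$. The process $e^{-\theta D_k-sH_k}$ is a martingale, and is at most $e^{-sk}$ on $\{\tau>k\}$. Optional stopping gives $\mathbb E_d\,e^{-\theta D_\tau-sH_\tau}=e^{-\theta d}$, that is,

$$1-\mathbb E_d\,e^{-sH_\tau}=1-e^{-\theta d}+\mathbb E_d\big[e^{-sH_\tau}(e^{-\theta D_\tau}-1)\big].\tag{16}$$

The right side is at most $C\theta d$. For fixed $d$ it equals $\theta(d-\mathbb E_dD_\tau)+o(\theta)$.

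Karamata's Tauberian theorem [17] states that $1-\mathbb Ee^{-sH}\sim b\sqrt s$ implies $\Pr(H>n)\sim b/\sqrt{\pi n}$. We also have the elementary bound $(1-e^{-1})\Pr(H>n)\le1-\mathbb Ee^{-H/n}$, which covers the case $b=0$. So $q_n(d)=\Pr_d(H_\tau>n)$ satisfies

$$q_n(d)\le Cd\,n^{-1/2},\qquad n^{1/2}q_n(d)\to v(d):=\frac{c_1}{\sqrt\pi}\,(d-\mathbb E_dD_\tau).\tag{17}$$

Note that $v(d)\to\infty$ as $d\to\infty$.

A pair of bridges of height $n$ corresponds to the event that $n$ is a common cut. Since $\nu$ is finite, $W_n(\kappa)\le Cq_n(d(\kappa))$. This proves the upper bound.

Let $\mathcal A$ be the event that neither leg meets $\kappa$. If $k$ is at least the depth of $\kappa$ below its starting level, then $\mathcal A$ is determined by the first $k$ blocks. Condition on these blocks. By (17), $n^{1/2}q_{n-H_k}(D_k)\le CD_k\sqrt{1+H_k}$ on $\{\tau>k\}$, so dominated convergence gives

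$$n^{1/2}\Pr(\mathcal A,\,H_\tau>n)\to V(\kappa):=\mathbb E[v(D_k);\,\mathcal A,\,\tau>k].\tag{18}$$

For a horizontal segment, $V(\kappa)=v(d(\kappa))$, which is positive when the segment is long.

We now attach the legs to the wall. Fix $\kappa$ and put $h=\lfloor n^{1/20}\rfloor$. Errors $O(n^Ce^{-ch})$ are $o(n^{-1/2})$, and we call them negligible. Let $j$ be the first index with $H_j\ge n-3h$. Outside a negligible event, $H_j\le n-2h$. By (18),

$$\Pr(\mathcal A,\,\tau>j)=[V(\kappa)+o(1)]\,n^{-1/2}.$$

We may add the condition $D_j>h^3$. Indeed, if $\tau>j$ and $D_j\le h^3$, then by (17) the legs meet within a further depth $h^7$ with conditional probability at least $1/2$. But $h^7=o(n)$, so (17) also gives

$$\Pr(n-3h<H_\tau\le n+h^7)=o(n^{-1/2}).$$

Given the first $j$ blocks, the legs are completed by two arbitrary bridges of height $n-H_j\in[2h,3h]$. By (A), up to a negligible error, each has $O(h)$ monomers and $F$ has $O(n)$ monomers. The two completing bridges therefore cannot meet.

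Apply (B) with $p$ a large multiple of $n$. Up to a negligible error, $R_-$ can meet only the left completing bridge, $R_+$ can meet only the right one, and the two runs avoid each other. The remaining sum factorizes, and (13) gives $K/\mu+o(1)$ for each leg. ∎

## III. Asymptotic results and conclusion

Throughout this section, $\omega_b>0$ and $\omega>\omega_0$ are fixed. We write

$$g(x)=x^{-1/2}e^{-2x/\xi},\qquad A=\frac{\Omega K^2e^{M}}{\mu\bar n},\qquad A_2=\frac{\Omega K^2e^{2M}}{\mu^2\bar n}.\tag{19}$$

Both constants are positive and finite. We begin with the density profile.

**Theorem 1.** *Let $\omega'=\omega$. There is a constant $A_\rho>0$ such that, as $\min(x,m-x)\to\infty$,*

$$\rho_m(x)=[A_\rho+o(1)]\,[g(x)+g(m-x)]+\frac{\ell}{\mu}Ae^{-m/\xi}.\tag{20}$$

*In particular:*

1. *There is an $x_0$, independent of $m$, such that $\rho_m(x+1)-2\rho_m(x)+\rho_m(x-1)>0$ whenever $x_0\le x\le m-x_0$.*
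2. *For each $b<1/4$, we have $\rho_m(x)\sim(\ell/\mu)Ae^{-m/\xi}$ uniformly for $|x-m/2|\le b\,\xi\ln m$.*

*Proof.* Give the rows $x$ and $m-x$ an extra common activity and differentiate (9). This yields

$$\rho_m(x)=\frac{n_m(x)+n_m(m-x)}{2zI_m'(z)},\qquad n_m(x)=\sum_{\text{pieces}}wN_x,$$

evaluated at $z=z_c(m)$. The denominator is $2\bar n+O(e^{-\alpha m})$.

A monomer at height $0<x<m$ belongs to a bottom arch, a top arch or a crossing. Mark the link that contains it. A piece with a top arch must also contain a crossing. Applying Lemma 2 and (8) as in the derivation of (10), we obtain

$$n_m(x)=\sum_{\text{bottom arches}}wN_x\Phi+\sum_{\text{crossings}}wN_x\Phi+O\big(e^{-2\alpha m}+e^{-\alpha m-2\alpha x}+e^{-\alpha m-2\alpha(m-x)}\big).$$

The sums on the right are evaluated at $z_\infty$, and the first includes all half-plane arches. The change of activity is covered by the error term, because $z_c(m)-z_\infty=O(e^{-\alpha m})$ and Lemma 2(b) also bounds the derivatives.

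We have $\alpha=0.9M$ and $g(x)+g(m-x)\ge2m^{-1/2}e^{-Mm}$. The error term is therefore $o(g(x)+g(m-x))$, uniformly in $x$.

Split an arch that reaches height $x$ at its first and last crossings of the level $x-\frac12$. This gives two bridges of height $x-1$ and a cap $\kappa$ that avoids the wall. Let $N(\kappa)$ be the number of monomers of the cap in the row just above its starting level. Then

$$\sum_{\text{bottom arches}}wN_x\Phi=\Omega e^{-2M(x-1)}\sum_\kappa w(\kappa)N(\kappa)W_{x-1}(\kappa)\sim\bar nA_2\,g(x)\sum_\kappa w(\kappa)N(\kappa)V(\kappa).\tag{21}$$

The last step uses Lemma 4 and dominated convergence, since $\sum w(\kappa)|\kappa|^2<\infty$ for $z_\infty<z_0$. The last sum is positive, and we set $A_\rho=\frac12A_2\sum wNV$.

For $m/4\le x\le3m/4$, the crossings are given by (15), whose error is again $o(g(x)+g(m-x))$. For other $x$, both the contribution of the crossings and $e^{-Mm}$ are $o(g(x)+g(m-x))$, by (8). This proves (20).

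The last term of (20) does not depend on $x$, and $g(x\pm1)/g(x)\to e^{\mp2M}$. The second difference of $\rho_m$ is therefore

$$[2A_\rho(\cosh2M-1)+o(1)]\,[g(x)+g(m-x)],$$

which proves statement 1. In the range of statement 2, $g(x)+g(m-x)=O(m^{2b-1/2}e^{-Mm})$, so the last term of (20) dominates. ∎

In the adsorbed phase, any failure of convexity of the kind found in [11] is thus confined to layers of bounded thickness. The plateau is a consequence of self-avoidance. The two sides of a high arch must avoid each other, which costs a factor $x^{-1/2}$, while a crossing pays no such factor. Crossings therefore dominate the density in the middle of the strip.

We turn to the force.

**Theorem 2.** *Let $\omega'=\omega$. Then*

$$z_c(m)=z_\infty\big[1-Ae^{-m/\xi}(1+O(e^{-cm}))\big],$$

$$f(m+\tfrac12)=A(1-e^{-1/\xi})\,e^{-m/\xi}\,(1+O(e^{-cm})).\tag{22}$$

*In particular, the force is attractive and strictly decreasing at all sufficiently large widths.*

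*Proof.* Insert (14) into (10), note that $2\alpha>M$, and use (2). ∎

The narrow-strip data of [5,11] show an unstable equilibrium width beyond which the force is repulsive. By Theorem 2, such repulsion can persist to large widths only if $\omega\le\omega_0$.

Theorems 1 and 2 also show that the force is asymptotically proportional to the density in the middle of the strip:

$$\frac{f(m+\frac12)}{\rho_m(\lfloor m/2\rfloor)}\longrightarrow\frac{\mu}{\ell}\,(1-e^{-1/\xi}).$$

The limit involves only bulk quantities at activity $z_\infty$.

**Theorem 3.** *For $0<\omega'<\omega$,*

$$z_c(m)=z_\infty\big[1-(a(\omega')+o(1))\,g(m)\big],$$

$$f(m+\tfrac12)=\big[(1-e^{-2/\xi})\,a(\omega')+o(1)\big]\,m^{-1/2}e^{-2m/\xi}.\tag{23}$$

*The amplitude $a$ is analytic and strictly increasing on $(0,\omega)$, and tends to $+\infty$ as $\omega'\uparrow\omega$. It has a unique zero $\omega^*=\omega^*(\omega,\omega_b)$, which satisfies*

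$$1<\omega^*<\omega,\qquad \omega^*\le(1-e^{-2/\xi})^{-1/2}.\tag{24}$$

*At all sufficiently large widths, the force is repulsive if $\omega'<\omega^*$ and attractive if $\omega^*<\omega'\le\omega$. Finally, $\omega^*=1+O(\omega^{-2})$ as $\omega\to\infty$.*

*Proof.* A finger consists of two bottom monomers, two bridges of height $m-1$ and a cap. This cap is formed by a run along the top wall, with one additional wall monomer at each end. Let

$$S(\omega')=\sum_\kappa w(\kappa)V(\kappa),$$

summed over all such caps. For $\omega'<\omega$ the series of runs converges beyond $z_\infty$, so $\sum w(\kappa)|\kappa|<\infty$. Lemma 4 and dominated convergence give

$$G_m(\omega')=\Omega e^{-2M(m-1)}\sum_\kappa w(\kappa)W_{m-1}(\kappa)\sim\bar nA_2S(\omega')\,g(m).$$

This applies in particular to $\omega'=1$, since $\omega>1$. Moreover, $\sum_{h\ge m}g(h)\sim g(m)/(1-e^{-2M})$. Equations (11) and (2) now give (23), with

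$$a(\omega')=A_2\left[S(\omega')-\frac{S(1)}{1-e^{-2M}}\right].\tag{25}$$

The function $S$ is a nonzero power series in $\omega'$ with nonnegative coefficients, and it converges for $\omega'<\omega$. Hence $a$ is analytic and strictly increasing. Equation (25) shows that $a(1)<0$.

We next show that $S(\omega)=\infty$. Set $\omega'=\omega$, and consider the caps whose run consists of $p$ flat links, $k$ irreducible runs and $p$ more flat links. By (6), their total weight is $\Omega(z_\infty\omega)^{2p}$ for every $k$. After normalization, the $k$ irreducible runs are independent.

By (12) and reflection symmetry, we can fix $p$ so that each leg meets the cap with probability at most $1/4$, for all $k$. With probability tending to one as $k\to\infty$, the cap has depth less than $\sqrt k$, and the first $\lceil\sqrt k\rceil$ blocks of the legs contain fewer than $k/2$ monomers. On this event the legs have not met in these blocks, and their gap exceeds $k/2$.

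By (18), the mean of $V(\kappa)$ over this family is therefore at least

$$\big(\tfrac12-o(1)\big)\inf_{d\ge k/2}v(d),$$

which exceeds 1 for large $k$. The families with different $k$ are disjoint, so $S(\omega)=\infty$. By monotone convergence, $a(\omega')\to\infty$ as $\omega'\uparrow\omega$.

Thus $a$ has a unique zero, and it lies in $(1,\omega)$. Each cap has at least two monomers on the top wall, so $S(\omega^*)\ge\omega^{*2}S(1)$. Together with (25), this gives the last inequality in (24).

The signs of the force follow from (23) and Theorem 2. Finally, $e^{-1/\xi}\le z_\infty/z_0\le1/(\omega z_0)$, so (24) gives $\omega^*=1+O(\omega^{-2})$. ∎

At fixed $m$ the force is continuous in $\omega'$. Every neighbourhood of $\omega^*$ therefore contains a point of zero force once $m$ is large. The curve $\omega'=\omega^*(\omega,\omega_b)$ and its mirror image form the limiting zero-force curve, and they have the conjectured asymptotes $\omega'=1$ and $\omega=1$. Theorems 2 and 3 also show that the free energy converges to that of the more attractive wall, and they give the leading correction away from this curve.

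To conclude, for every stiffness the force at large width has two forms in the adsorbed region. Between equal walls it comes from single crossings, is attractive, and has range $\xi$. Between unequal walls it comes from pairs of mutually avoiding crossings, has range $\xi/2$ and a factor $m^{-1/2}$, and changes sign on a single curve. The crossings that produce the attraction between equal walls also produce the central plateau of the density.

Some questions remain open. The method needs $z_\infty<z_0$, so it does not treat the square $\omega,\omega'\le\omega_0$, and it does not show that the zero-force curve ends at $(\omega_0,\omega_0)$. We have not determined the sign of the force exactly on that curve, nor given an explicit width beyond which the asymptotic signs hold.
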